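\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conj}{Prime tuples conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}

\title{Chen's theorem and primes that are sums of two squares plus 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for all but finitely many even integers $h$ there are infinitely many primes $p=m^2+n^2+1$ for which $p+h$ has at most two prime factors. We also show that all but $O(\log\log x)$ even integers up to $x$ are the sum of such a prime and a number with at most two prime factors, and we treat almost all admissible tuples of shifts. The proof joins a semi-linear sieve to a weighted linear sieve by means of a variance estimate, in place of the vector sieve.
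\end{abstract}

\maketitle

\section{Introduction}

The twin prime conjecture is the first case of a general prediction of Dickson and of Hardy and Littlewood. Call a finite set of integers \emph{admissible} if there is no prime modulo which it occupies every residue class.

\begin{conj}
If $\{0,h_1,\dots,h_k\}$ is admissible, then $p+h_1,\dots,p+h_k$ are simultaneously prime for infinitely many primes $p$.
\end{conj}

Zhang \cite{Zha} and Maynard \cite{May} proved that some instances are true, but no particular non-trivial instance is known. For a single even shift $h$, Chen \cite{Che} showed that
\[
\Omega(p+h)\le 2\quad\text{for infinitely many primes }p,
\]
where $\Omega$ counts prime factors with multiplicity. He also showed that every large even integer is the sum of a prime and a number with at most two prime factors. The parity obstruction prevents sieve methods from replacing $2$ by $1$ here.

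The results weaken quickly once a third condition is imposed. Heath-Brown and Li \cite{HBL} used a vector sieve to find infinitely many primes with $\Omega(p+2)\le2$ and $\Omega(p+6)\le 76$; later improvements of the number $76$ are listed in \cite{NX}. For a general admissible $k$-tuple, the classical bound for the total number of prime factors is $k\log k+O(k)$; see \cite[Chapter 10]{HR}.

The third condition that concerns us is that $p=m^2+n^2+1$ with $m,n\in\mathbb N$. We call such a prime a \emph{Linnik prime}, since Linnik \cite{Lin} proved that there are infinitely many. Iwaniec \cite{Iwa72} showed that their number up to $x$ has order $x(\log x)^{-3/2}$. Recent preprints of Jiang, Lau and L\"u \cite{JLL} and of Hughes \cite{Hug} give an asymptotic formula. Matom\"aki \cite{Mat08} and Ter\"av\"ainen \cite{Ter} solved Goldbach's problem with one and with two Linnik primes, respectively, for almost all even integers satisfying the relevant local conditions.

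Nath and Xie \cite{NX} took up the twin prime problem for Linnik primes and proved that
\[
\#\{p\le x\colon p\text{ a Linnik prime},\ \Omega(p+2)\le 9\}\gg \frac{x}{(\log x)^{5/2}}.
\]
They remark that a form of the Elliott--Halberstam conjecture would allow $3$ in place of $9$, and they raise the question of several shifts.

\subsection{Main results}
We reach Chen's bound $2$ unconditionally, for every even shift outside a finite set.

\begin{theorem}\label{thm:twin}
For all but finitely many even integers $h$, there are infinitely many primes $p=m^2+n^2+1$ with $\Omega(p+h)\le 2$.
\end{theorem}

Our argument is uniform in the shift, and so it applies to Goldbach's problem as well.

\begin{theorem}\label{thm:gold}
All but $O(\log\log x)$ even integers $N\le x$ can be written as $N=p+P$, where $p=m^2+n^2+1$ is prime, $P\ge2$ and $\Omega(P)\le2$.
\end{theorem}

The bound $2$ does not grow when more shifts are added.

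\begin{theorem}\label{thm:tuple}
For each $k\ge1$ there is $c_k>0$ with the following property. Consider the tuples $(h_1,\dots,h_k)$ of distinct integers in $[1,H]$ with $\{0,h_1,\dots,h_k\}$ admissible. For all but $O_k(H^{k-c_k})$ of them, there are infinitely many primes $p=m^2+n^2+1$ with
\[
\Omega(p+h_i)\le2\qquad(1\le i\le k).
\]
\end{theorem}

All three theorems follow from the next one. Throughout the paper, $\delta=10^{-5}$.

\begin{theorem}\label{thm:main}
For each $k\ge1$ there are constants $K$, $C$ and $x_0$ such that the following holds for $x\ge x_0$. Let $\cH_1,\dots,\cH_k$ be disjoint sets, each of $K$ non-zero integers, such that $\{0\}\cup\cH_1\cup\dots\cup\cH_k$ is admissible. Suppose that all their elements satisfy
\begin{equation}\label{eq:range}
|h|\le x^{1+\delta}\quad\text{and}\quad h\notin[-4x,-x/4].
\end{equation}
Then there are $h_1\in\cH_1,\dots,h_k\in\cH_k$ for which
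\[
\#\{x<p\le2x\colon p\text{ a Linnik prime},\ \Omega(|p+h_i|)\le2\text{ for all }i\}\ge\frac{x}{(\log x)^C}.
\]
\end{theorem}

\begin{rem}
The proof bounds the number of exceptional shifts but does not locate them. In particular it does not decide the case $h=2$. The count in Theorem \ref{thm:main} is also smaller than the expected one by a power of $\log x$. So our results do not contain the theorem of \cite{NX}.
\end{rem}

\begin{rem}
Several ingredients are due to others. The weights of Proposition \ref{prop:maynard} are those of Maynard \cite{May} and Tao. Second moments of such weights over blocks of shifts were used by Banks, Freiberg and Maynard \cite{BFM} for primes, and by McGrath \cite{McG} for sums of two squares. Proposition \ref{prop:lower} is Iwaniec's switching argument \cite{Iwa72} with a weight attached. Proposition \ref{prop:richert} combines Richert's weights \cite{Ric} with Iwaniec's factorization of the linear sieve \cite{Iwa80}. Matom\"aki \cite{Mat22}, following Friedlander and Iwaniec \cite[Chapter 6]{FI}, used Kloosterman sums to bound the variance of a weighted sieve in short intervals.
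\end{rem}

\subsection{Notation}
The letter $p$, with or without subscripts, denotes a prime. We write $\varphi$, $\mu$, $\tau$ for the Euler, M\"obius and divisor functions, $\gamma$ for Euler's constant, and $e(t)=e^{2\pi it}$. In a fraction $\bar a/q$, the bar denotes the inverse modulo $q$. We write $m\sim M$ for $M\le m<2M$. An integer is \emph{$y$-rough} if all its prime factors exceed $y$.

The parameters $k,K,\eta,\varepsilon$ are fixed, and $x$ is large in terms of them. All estimates are uniform in the shifts. A quantity is \emph{negligible} if it is $O(x(\log x)^{-A})$ for every fixed $A$. The fixed parameters may enter the constants in negligible terms, in $o(1)$ terms, in exponents $O(1)$, and in Section \ref{sec:prelim}. In Sections \ref{sec:sieve} and \ref{sec:proof}, all other implied constants are absolute unless a subscript says otherwise.

\subsection{Organization of the paper}
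Section \ref{sec:outline} sets up the problem and explains the method. Section \ref{sec:prelim} collects the standard tools and proves the distribution estimates. The four sieve estimates are in Section \ref{sec:sieve}, and the theorems are deduced in Section \ref{sec:proof}.

\section{Outline of the proof and the setup}\label{sec:outline}

Let $\cH_1,\dots,\cH_k$ be as in Theorem \ref{thm:main}, let $0<\eta<\delta/2$, and put
\[
\cH=\cH_1\cup\dots\cup\cH_k,\qquad \cH^*=\cH\cup\{0,-1\},\qquad J=kK,\qquad R=x^\eta,
\]
\[
y=\exp(\sqrt{\log x}),\qquad \cL=\frac{\log x}{\log y},\qquad V=\prod_{p\le y}\Big(1-\frac1p\Big).
\]
By admissibility the elements of $\cH$ are even, so $\#\cH^*=J+2$. Fix a smooth function $\psi\colon\mathbb R\to[0,1]$ supported in $[1/2,3]$ and equal to $1$ on $[1,2]$, and let $\psi_0=\int\psi$. By \eqref{eq:range},
\begin{equation}\label{eq:size}
x/4\le |n+h|\le 4x^{1+\delta}\qquad(x/2\le n\le3x,\ h\in\cH^*).
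\end{equation}

We first dispose of the primes up to $y$. Let $w=2(J+2)$ and $W=\prod_{p\le w}p^3$. For each odd $p\le w$, choose $a_p$ with $p\nmid a_p+h$ for all $h\in\cH\cup\{0\}$. If $a_p\equiv1\Mod p$, we take $a_p=1+p^2$, and we let $g$ be the product of the primes for which this happens. Define $a_0$ modulo $W$ by $a_0\equiv3\Mod8$ and $a_0\equiv a_p\Mod{p^3}$. Set
\[
\cN=\{n\equiv a_0\Mod W\colon p\nmid n+h\text{ for all }h\in\cH^*\text{ and }w<p\le y\}.
\]
This set has density
\[
\fd=\frac1W\prod_{w<p\le y}\Big(1-\frac{\omega_p}p\Big)\ge(\log x)^{-O(1)},\qquad \omega_p=\#(\cH^*\bmod p).
\]
If $n\in\cN$, then $n+h$ is $y$-rough for every $h\in\cH$, and
\begin{equation}\label{eq:nprime}
n-1=2g^2n',\qquad n'\equiv1\Mod4,\qquad n'\text{ is $y$-rough}.
\end{equation}
Let $\cA$ be the set of primes $n\in\cN\cap(x,2x]$ for which $n'$ has no prime factor congruent to $3$ modulo $4$. For such $n$, the number $n-1\equiv2\Mod 8$ is a sum of two odd squares. Thus $\cA$ consists of Linnik primes.

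We shall use three weights.
\begin{itemize}
\item An upper bound sieve $\nu(n)\ge0$ of small level, with $\nu\ge1$ on $\cA$.
\item A weighted linear sieve $\Xi(n)=\sum_{d\mid n}\xi_d$ of level $x^{0.548}$. On square-free numbers of the size \eqref{eq:size} with no prime factor below $R$, it is positive only when there are at most two prime factors.
\item A Maynard--Tao weight $\Lambda(n)^2$ for the tuple $\cH$, of level $R^2$.
\end{itemize}
Let $I_h(n)$ be $1$ if $n+h$ has no prime factor in $(y,R)$, and $0$ otherwise. Define
\begin{equation}\label{eq:T}
T_i(n)=\frac1{K\varpi\fm}\sum_{h\in\cH_i}I_h(n)\,\Xi(n+h),
\end{equation}
where $\varpi,\fm>0$ will be chosen so that $T_i$ has mean close to $1$. We want elements of $\cA$ at which every $T_i$ is positive. Since $T_i\le0$ implies $(1-T_i)^2\ge1$,
\begin{equation}\label{eq:main}
\sum_{\substack{n\in\cA\\ T_1(n),\dots,T_k(n)>0}}\!\!\!\Lambda(n)^2\ \ge\ \sum_{n\in\cA}\Lambda(n)^2-\sum_{i=1}^k\sum_{n\in\cN}\psi\Big(\frac nx\Big)\nu(n)\Lambda(n)^2\big(1-T_i(n)\big)^2.
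\end{equation}

In a vector sieve, the conditions on $p-1$ and $p+h$ have to share the level $x^{1/2}$ of the Bombieri--Vinogradov theorem. In \eqref{eq:main} they do not. The first sum on the right does not contain $\Xi$, so almost all of that level is available for $p-1$. The second sum runs over integers rather than primes. It involves $\Xi$ at only two shifts at a time, and Weil's bound lets us evaluate it.

The weight $\Lambda^2$ controls the diagonal terms of the second sum. Under this weight, the expected number of $h\in\cH_i$ with $I_h(n)=1$ tends to infinity with $K$. So the second sum can be made as small as we please compared with the first.

\section{Preliminaries}\label{sec:prelim}

\subsection{A Bombieri--Vinogradov type theorem}
We use the following theorem of Pan \cite[Theorem 3]{Pan}, which is also quoted as \cite[Theorem 3.1]{NX}. It contains the Bombieri--Vinogradov theorem.

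\begin{lemma}\label{lem:pan}
If $|f(\ell)|\le1$ for all $\ell$ and $\varepsilon>0$, then the following is negligible:
\[
\sum_{q\le x^{1/2-\varepsilon}}\max_{t\le2x}\max_{(a,q)=1}\bigg|\sum_{\substack{\ell\le x^{2/3}\\(\ell,q)=1}}f(\ell)\bigg(\sum_{\substack{p\le t/\ell\\ \ell p\equiv a\Mod q}}1-\frac{\pi(t/\ell)}{\varphi(q)}\bigg)\bigg|.
\]
\end{lemma}

Each term is trivially $O(x\log x/\varphi(q))$. By the Cauchy--Schwarz inequality, the lemma therefore remains true with a factor $\tau(q)^{O(1)}$ inserted.

\subsection{The beta sieve}
Weights $\lambda^\pm_d$ form upper and lower bound sieves of level $D$ for a set of primes $\mathcal P$ if they are supported on square-free $d\le D$ composed of primes of $\mathcal P$, and
\[
\sum_{d\mid n}\lambda_d^-\le 1_{n\text{ has no prime factor in }\mathcal P}\le\sum_{d\mid n}\lambda^+_d\qquad\text{for all }n.
\]
All the weights below satisfy $|\lambda_d^\pm|\le1$. The first lemma is the fundamental lemma \cite[Lemma 6.3]{IK}.

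\begin{lemma}\label{lem:FL}
Let $\kappa,s\ge1$ and let $\mathcal P$ be a set of primes not exceeding $z$. There are sieves $\lambda^\pm$ of level $z^s$ for $\mathcal P$ such that
\[
\sum_d\lambda_d^\pm f(d)=\big(1+O_\kappa(e^{-s})\big)\prod_{p\in\mathcal P}(1-f(p))
\]
for every multiplicative $f$ with $0\le f(p)\le\min(\kappa/p,1/2)$ on $\mathcal P$.
\end{lemma}

The second is \cite[Theorem 11.12]{FI}, with the explicit formulas of \cite[Chapters 12 and 14]{FI}.

\begin{lemma}\label{lem:beta}
Let $\mathcal P$ be a set of primes below $z=D^{1/s}$. As $D\to\infty$, the linear sieve weights of level $D$ satisfy
\[
\sum_d\frac{\lambda^+_d}d\le(F(s)+o(1))\prod_{p\in\mathcal P}\Big(1-\frac1p\Big),\qquad
\sum_d\frac{\lambda^-_d}d\ge(f(s)+o(1))\prod_{p\in\mathcal P}\Big(1-\frac1p\Big),
\]
with $F(s)=2e^\gamma/s$ for $1\le s\le3$ and $f(s)=2e^\gamma\log(s-1)/s$ for $2\le s\le4$. If all primes of $\mathcal P$ are $3$ modulo $4$, then the semi-linear sieve weights satisfy the same inequalities for $1\le s\le2$, with $F(s)=2(e^\gamma/\pi s)^{1/2}$ and
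\[
f(s)=\Big(\frac{e^\gamma}{\pi s}\Big)^{1/2}\log\big(2s-1+2\sqrt{s(s-1)}\big).
\]
\end{lemma}

The linear sieve weight $\lambda_d^+$ (respectively $\lambda_d^-$) equals $\mu(d)$ if $d=p_1\cdots p_r$ with $p_1>\dots>p_r$ in $\mathcal P$ and
\begin{equation}\label{eq:rosser}
p_1\cdots p_{j-1}p_j^3<D\quad\text{for all odd (respectively even) }j\le r.
\end{equation}
It vanishes otherwise. The sieve inequalities come from iterating Buchstab's identity. They remain valid if the inequality in \eqref{eq:rosser} is replaced by any other condition on $p_1,\dots,p_j$.

\subsection{Two shifts beyond the level $x^{1/2}$}
Put $D_1=x^{0.499}$ and $D_2=x^{0.049}$.

\begin{lemma}\label{lem:bilinear}
Let $h\ne h'$ satisfy \eqref{eq:range}, let $1\le q\le x$ and $a\in\mathbb Z$. Let $\alpha,\alpha'$ be supported in $[1,D_1]$ and $\beta,\beta'$ in $[1,D_2]$, all bounded by $1$ in modulus. Then
\[
\sideset{}{^*}\sum_{m,r,m',r'}\alpha_m\beta_r\alpha'_{m'}\beta'_{r'}\bigg(\sum_{\substack{n\equiv a\Mod q\\ mr\mid n+h,\ m'r'\mid n+h'}}\psi\Big(\frac nx\Big)-\frac{\psi_0x}{qmrm'r'}\bigg)\ll q^4x^{0.999+2\delta},
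\]
where the star means that $q,m,r,m',r'$ are pairwise coprime.
\end{lemma}

\begin{proof}
We use the following standard consequence of Weil's bound, obtained by M\"obius inversion and completion \cite[Chapters 11--12]{IK}. If $(c,Q)=1$, $s\ge1$ and $I$ is an interval, then
\begin{equation}\label{eq:weil}
\sum_{m\in I,\ (m,Qs)=1}e\Big(\frac{c\bar m}Q\Big)\ll\tau(s)\Big(Q^{1/2+\varepsilon}+\frac{|I|}Q\Big).
\end{equation}

Split the sum into $O(q^4\log^4x)$ pieces in which $m\sim M_1$, $m'\sim M_2$, $r\sim N_1$, $r'\sim N_2$, and all four variables lie in fixed classes modulo $q$. It suffices to bound each piece by $x^{0.999+\delta+O(\varepsilon)}$. Write
\[
d=mr,\quad d'=m'r',\quad Q=qdd',\quad Q_0=qM_1M_2N_1N_2,\quad b=h-h',
\]
and put $\Psi(v)=\psi((v-h)/x)$. The variable $v=n+h$ is congruent to $a+h$, $0$, $b$ modulo $q$, $d$, $d'$ respectively. By Poisson summation, the bracket in the lemma equals
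\[
\sum_{j\ne0}e\Big(\frac{j(a+h)\overline{dd'}}q+\frac{jb\,\overline{qd}}{d'}\Big)\int\Psi(Qu)e(-ju)\,du .
\]
Integration by parts shows that the terms with $|j|>H:=Q_0x^{\varepsilon-1}$ contribute $O(x^{-10})$. So we may assume $H\ge1$. Within our piece, the first fraction depends only on $j$.

By \eqref{eq:size}, $v$ has constant sign on the support of $\Psi$, and $|v|\asymp v_0$ there for some $x\ll v_0\ll x^{1+\delta}$. As a function of $\log|v|$, $\Psi$ is supported on an interval of length $O(x/v_0)$ and has second derivative $O((v_0/x)^2)$. Hence, for $v$ of that sign, $\Psi(v)=\int\widetilde\Psi(t)|v|^{it}\,dt$ with $\int|\widetilde\Psi|\ll1$. We may also restrict $u$ to numbers of that sign with $|u|\ll x^{1+\delta}/Q_0$. This separates the variables, and bounds the piece by $O(1+x^{1+\delta}Q_0^{-1}|S|)$, where
\[
S=\sum_{0<|j|\le H}\ \sideset{}{^*}\sum_{m,r,m',r'}\gamma_j\alpha_m\beta_r\alpha'_{m'}\beta'_{r'}\,e\Big(\frac{jb\,\overline{qmr}}{m'r'}\Big)
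\]
has new coefficients of modulus at most $1$.

Apply the Cauchy--Schwarz inequality in $(m,m')$ and expand the square. This gives two triples $(j_1,r_1,r_1')$ and $(j_2,r_2,r_2')$. The variable $m$ now runs over the integers $m\sim M_1$ coprime to $qm'r_1r_2r_1'r_2'$, and the summand is $e(c\bar m/(m'r_1'r_2'))$, where
\[
c=b\big(j_1r_2'\,\overline{qr_1}-j_2r_1'\,\overline{qr_2}\big).
\]
Here $\overline{qr_i}$ is the inverse modulo $m'r_i'$. Put $\ell=j_1r_2r_2'-j_2r_1r_1'$. Then $cqr_1r_2\equiv b\ell\Mod{m'}$, so $(c,m')=(b\ell,m')$.

There are $O(x^\varepsilon HN_1N_2)$ pairs of triples with $\ell=0$, and we estimate their contribution trivially. Suppose that $\ell\neq0$. The reduced denominator of $c/(m'r_1'r_2')$ lies between $m'/(b\ell,m')$ and $8M_2N_2^2$. We apply \eqref{eq:weil} and use $\sum_{m'\sim M_2}(b\ell,m')/m'\ll\tau(|b\ell|)$. Altogether,
\[
|S|^2\ll x^{O(\varepsilon)}M_1M_2\Big(M_1M_2HN_1N_2+(HN_1N_2)^2\big(M_2^{3/2}N_2+M_1\big)\Big).
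\]
Since $H=Q_0x^{\varepsilon-1}$, it follows that
\[
\frac{x^2}{Q_0^2}|S|^2\ll x^{O(\varepsilon)}\big(xD_1^2+D_1^{7/2}D_2^5\big)=x^{O(\varepsilon)}\big(x^{1.998}+x^{1.9915}\big).
\]
This is the required bound.
\end{proof}

\begin{definition}
A sequence $(\xi_d)$ is \emph{factorable} if it is a sum of $O_\eta(1)$ sequences of the form
\[
d\mapsto\sum_{mr=d,\ (m,r)=1}\alpha_m\beta_r .
\]
Here $|\alpha_m|,|\beta_r|\le1$, and $\alpha,\beta$ are supported on square-free integers with no prime factor below $R$, lying in $[1,D_1]$ and $[1,D_2]$ respectively.
\end{definition}

\subsection{Divisor sums in several shifts}
Let $X_{p,h}$, for $p>y$ and $h\in\cH^*$, be independent random variables, with $X_{p,h}=1$ with probability $1/p$ and $X_{p,h}=0$ otherwise.

\begin{definition}
A \emph{divisor sum of level $D\le x^2$} is a polynomial
\[
U=\sum_{\mathbf d}u(\mathbf d)\prod_{h\in\cH^*}\prod_{p\mid d_h}X_{p,h}.
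\]
Here $\mathbf d=(d_h)_{h\in\cH^*}$ runs over tuples of square-free $y$-rough integers with $[\mathbf d]:=\prod_hd_h\le D$, and $|u(\mathbf d)|\le(\tau([\mathbf d])\log x)^{O(1)}$. Its mean is $\E U=\sum_{\mathbf d}u(\mathbf d)/[\mathbf d]$. We write $U(n)$ for its value at $X_{p,h}=1_{p\mid n+h}$.
\end{definition}

A product of divisor sums is a divisor sum, with the product of the levels as its level. The means multiply when the factors involve disjoint sets of variables. We write $U\ge0$ if this holds for all values $0,1$ of the variables. Any sieve for primes above $y$, applied to $n+h$, is a divisor sum.

\begin{prop}\label{prop:dist}
Let $U$ be a divisor sum. The following formulas hold up to negligible errors.

\textup{(i)} Let $(b_0,b_1)$ be $(0,1)$ or $(1,2g^2)$, and let $\mathcal B$ be a set of $y$-rough integers in $[1,x^{2/3}]$. For $x<n\le2x$ let $c_n$ be the number of representations $n=b_0+b_1\ell p$ with $\ell\in\mathcal B$, and let $c_n=0$ for other $n$. If $U$ has level $x^{1/2-\varepsilon}$ and does not involve the shift $h=-b_0$, then
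\[
\sum_{n\in\cN}c_nU(n)=\frac{b_1\fd}V\,\E U\sum_nc_n .
\]

\textup{(ii)} Let $h\ne h'$ be in $\cH$, and let $\xi,\xi'$ be factorable. Suppose that $U$ has level $x^{5\delta}$ and involves neither $X_{p,h}$ nor $X_{p,h'}$ for any $p\ge R$. Then
\[
\sum_{n\in\cN}\psi\Big(\frac nx\Big)U(n)\sum_{d\mid n+h}\xi_d\sum_{d'\mid n+h'}\xi'_{d'}=\psi_0\fd x\,\E U\sum_d\frac{\xi_d}d\sum_{d'}\frac{\xi'_{d'}}{d'} .
\]
\end{prop}

The sequence $1_{d=1}$ is factorable, so either or both of the inner sums in (ii) may be omitted.

\begin{proof}
We start with two reductions common to both parts. In (ii) they are applied to the product of $U$ with the two inner sums. This product is a divisor sum, and its mean is the product of the three means.

All the weights that occur are bounded by $\Theta(n)=(\log x\prod_{h\in\cH^*}\tau(|n+h|))^{O(1)}$. H\"older's inequality, \eqref{eq:size} and Shiu's bound for powers of $\tau$ in intervals \cite[Theorem 1]{Shi} give
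\begin{equation}\label{eq:shiu}
\sum_{x/2\le n\le3x}\Theta(n)\ll x(\log x)^{O(1)},
\end{equation}
whatever the fixed exponent in $\Theta$.

Let $\Delta$ be the product of the positive differences of elements of $\cH^*$. It has $O(\log x)$ prime factors. Call $n\in[x/2,3x]$ \emph{exceptional} if, for some $h\in\cH^*$ and $p>y$, either $p\mid(n+h,\Delta)$ or $p^2\mid n+h$. By \eqref{eq:size} there are $O(xy^{-1}\log x)$ exceptional $n$. By \eqref{eq:shiu} and the Cauchy--Schwarz inequality, their contribution is negligible. We may therefore delete every tuple $\mathbf d$ for which $[\mathbf d]$ is not square-free or not coprime to $\Delta$, since such tuples affect only exceptional $n$. This changes the mean by $O(y^{-1}(\log x)^{O(1)})$. The same bound holds for the effect of then replacing $1/[\mathbf d]$ by $1/\varphi([\mathbf d])$.

Next let $\lambda^\pm$ be the sieves of Lemma \ref{lem:FL} for the primes in $(w,y]$, with $\kappa=J+2$ and $s=(\log x)^{1/4}$. Their level is $x^{o(1)}$. Put
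\[
\chi^\pm(n)=1_{n\equiv a_0\Mod W}\sum_{v\mid\prod_{h\in\cH^*}(n+h)}\lambda^\pm_v .
\]
Then $\chi^-\le1_\cN\le\chi^+$ and $\sum_{n\le3x}(\chi^+(n)-\chi^-(n))\ll xe^{-s}$. By \eqref{eq:shiu} and the Cauchy--Schwarz inequality, we may replace $1_\cN$ by $\chi^+$ with negligible error. The condition on $v$ restricts $n$ to $\prod_{p\mid v}\omega_p$ classes modulo $v$.

(i) Write $n=b_0+b_1t$, with $t=\ell p$. The condition $n\equiv a_0\Mod W$ puts $t$ in one reduced class modulo $W/b_1$, and $\varphi(W/b_1)=\varphi(W)/b_1$. The conditions $d_h\mid n+h$ put $t$ in one reduced class modulo $[\mathbf d]$, because $([\mathbf d],\Delta)=1$ and $d_{-b_0}=1$. For each prime $p'\mid v$, exactly one of the $\omega_{p'}$ classes for $t$ is the zero class. It contributes nothing, since $\ell$ is $y$-rough and $p\gg x^{1/3}$.

We apply Lemma \ref{lem:pan} to the moduli $q=Wv[\mathbf d]/b_1\le x^{1/2-\varepsilon/2}$. Each occurs with total weight at most $(\tau(q)\log x)^{O(1)}$. Since $\ell$ is $y$-rough, removing the condition $(\ell,q)=1$ from the main term costs $O(x(\log x)^2/(y\varphi(q)))$ for each class. This is negligible in total. By Lemma \ref{lem:FL}, the sum over $v$ gives the factor
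\[
\big(1+O(e^{-s})\big)\frac{b_1}{\varphi(W)}\prod_{w<p\le y}\Big(1-\frac{\omega_p-1}{p-1}\Big)=\big(1+O(e^{-s})\big)\frac{b_1\fd}V .
\]
The sum over $\mathbf d$ gives $\E U$, up to the error noted above. This proves (i).

(ii) Expanding $\chi^+U$ gives residue classes to moduli $q\le x^{6\delta}$, with coefficients of total size $O(x^{6\delta})$. After the first reduction, $q$, $d$, $d'$ are pairwise coprime, and the condition $(dd',\Delta)=1$ can be absorbed in the sequences $\alpha,\beta$. So Lemma \ref{lem:bilinear} applies to each class. The total error is $O(x^{0.999+32\delta})$, which is negligible. In the main term, the sum over $v$ together with the factor $1/W$ gives $(1+O(e^{-s}))\fd$. The remaining sums give the mean, up to the error noted above.
\end{proof}

\section{Sieve estimates}\label{sec:sieve}

Let $\nu_0$ be the upper bound linear sieve of level $x^\delta$ for the primes in $(y,x^\delta)$, applied to $n$. Let $\nu_1$ be the upper bound semi-linear sieve of level $x^\delta$ for the primes $p\equiv3\Mod4$ in $(y,x^\delta)$, applied to $n-1$. Put $\nu=\nu_0\nu_1$. Then $\nu\ge0$, and $\nu(n)\ge1$ for $n\in\cA$. By Lemma \ref{lem:beta} and Mertens' theorem,
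\begin{equation}\label{eq:nu}
\E\nu_0\asymp\cL^{-1},\qquad\E\nu\asymp\cL^{-3/2}.
\end{equation}

We first show that $\cA$ carries a fixed proportion of the mass of $\nu$, however the shifts in $\cH$ are weighted. It is essential that this proportion does not depend on $K$.

\begin{prop}\label{prop:lower}
There are absolute constants $\varepsilon_0,c_0>0$ with the following property. If $U\ge0$ is a divisor sum of level $x^{\varepsilon_0}$ involving only shifts in $\cH$, then, up to a negligible error,
\[
\sum_{n\in\cA}U(n)\ge c_0\,\fd x\cL^{-3/2}\,\E U.
\]
\end{prop}

\begin{proof}
We omit negligible errors throughout. Let $0<\varepsilon<1/40$, suppose that $U$ has level $x^\varepsilon$, and put $z=x^{1/2-3\varepsilon}$. Let $S_1$ be the sum of $U(n)$ over the primes $n\in\cN\cap(x,2x]$ for which $n-1$ has no prime factor $p\equiv3\Mod4$ in $(y,z)$. We bound this condition below by the semi-linear sieve of level $x^{1/2-2\varepsilon}$. Here $1+2\varepsilon\le s\le2$, so $f(s)\gg\varepsilon^{1/2}$. Proposition \ref{prop:dist}(i), with $(b_0,b_1)=(0,1)$ and $\mathcal B=\{1\}$, gives
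\begin{equation}\label{eq:S1}
S_1\gg\frac{\fd}V\cdot\frac x{\log x}\cdot\varepsilon^{1/2}\cL^{-1/2}\,\E U\gg\varepsilon^{1/2}\fd x\cL^{-3/2}\,\E U .
\end{equation}

Let $S_2$ be the part of $S_1$ with $n\notin\cA$. For such $n$, the number $n'\le x$ in \eqref{eq:nprime} has a positive even number of prime factors congruent to $3$ modulo $4$. Each is at least $z>x^{1/3}$, so there are exactly two. Hence
\[
n=1+2g^2mp_1p_2,\qquad z\le p_1\le x^{1/2},\qquad m\le x^{6\varepsilon},
\]
where all prime factors of $m$ exceed $y$ and are $1$ modulo $4$. Let $\mathcal B$ be the set of products $\ell=mp_1$ with $m$ and $p_1$ of this kind. Then $\ell\le x^{2/3}$, and
\[
\sum_{\ell\in\mathcal B}\frac1\ell\le\prod_{\substack{y<p\le x^{6\varepsilon}\\p\equiv1\Mod4}}\Big(1-\frac1p\Big)^{-1}\sum_{z\le p_1\le x^{1/2}}\frac1{p_1}\ll\varepsilon^{3/2}\cL^{1/2}.
\]
We now majorize the primality of $n$ by $\nu_0(n)$ and apply Proposition \ref{prop:dist}(i) to $\nu_0U$, with $(b_0,b_1)=(1,2g^2)$. This gives
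\begin{equation}\label{eq:S2}
S_2\le\frac{2g^2\fd}V\,\E\nu_0\,\E U\sum_{\ell\in\mathcal B}\pi\Big(\frac x{g^2\ell}\Big)\ll\varepsilon^{3/2}\fd x\cL^{-3/2}\,\E U .
\end{equation}
The constants in \eqref{eq:S1} and \eqref{eq:S2} are absolute. The sum in the proposition is $S_1-S_2$, so it suffices to take $\varepsilon=\varepsilon_0$ small enough.
\end{proof}

Next we construct the weighted sieve.

\begin{prop}\label{prop:richert}
There is a real sequence $(\xi_d)$ with $|\xi_d|\le2$ such that $(\xi_d)$ and $(|\xi_d|)$ are factorable, and
\[
\fm:=\sum_d\frac{\xi_d}d\gg\eta,\qquad\sum_d\frac{|\xi_d|}d\ll\frac1\eta .
\]
Moreover, if $1\le n\le x^{1.001}$ is square-free, has no prime factor below $R$, and satisfies $\Xi(n):=\sum_{d\mid n}\xi_d>0$, then $\Omega(n)\le2$.
\end{prop}

\begin{proof}
Put $D=D_1D_2=x^{0.548}$, $z=D^{1/4}$ and $Y=D^{9/10}=x^{0.4932}$. Let $B$ be a large multiple of $20$, to be chosen in terms of $\eta$. If $D^{(b-1)/B}\le p<D^{b/B}$ with $b\in\mathbb N$, write $p_*=D^{(b-1)/B}$ and $p^*=D^{b/B}$. For $E\le D$, let $\lambda^\pm_E$ be the sieves for the primes in $[R,z)$ obtained by replacing the inequality in \eqref{eq:rosser} with
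\begin{equation}\label{eq:round}
p_1^*\cdots p_{j-1}^*(p_j^*)^3\le E.
\end{equation}
Define $\xi$ by
\[
\Xi(n)=\sum_{d\mid n}\lambda_D^-(d)-\frac{100}{97}\sum_{\substack{z\le p<Y\\p\mid n}}\Big(1-\frac{\log p_*}{\log Y}\Big)\sum_{d\mid n}\lambda^+_{D/p^*}(d).
\]
A product $pd$ in the second term determines $p$, so $|\xi_d|\le2$. Consequently $\sum|\xi_d|/d\le2\prod_{R\le p\le x}(1+1/p)\ll1/\eta$.

\emph{The number of prime factors.} Let $n$ be as in the statement. By the sieve inequalities, $\Xi(n)>0$ forces $n$ to have no prime factor below $z$, and it gives
\[
0.97>\sum_{\substack{z\le p<Y\\p\mid n}}\Big(1-\frac{\log p_*}{\log Y}\Big)\ge\sum_{p\mid n}\Big(1-\frac{\log p}{\log Y}\Big)\ge\Omega(n)-\frac{1.001}{0.4932}.
\]
Since $1.001/0.4932<2.03$, we get $\Omega(n)<3$.

\emph{Factorability.} Call the multiset $\{p^*\colon p\mid d\}$ the type of $d$. On square-free integers with no prime factor below $R$, the value $\xi_d$ depends only on the type, and $O_{\eta,B}(1)$ types occur. On the support of each sieve $\lambda_E^\pm$ that we use,
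\begin{equation}\label{eq:square}
p_1^*\cdots p_{j-1}^*(p_j^*)^2\le E\qquad\text{for every }j.
\end{equation}
This follows from \eqref{eq:round} for $j$ or for $j-1$. The one exception is $j=1$ in $\lambda_D^-$, where we use $p_1^*\le z$.

We split each type into two parts with products at most $D_1$ and $D_2$. If there is a prime $p\ge z$, we begin by placing $p^*\le Y\le D_1$ in the first part. We then place $p_1^*,p_2^*,\dots$ in turn in a part that has room. If neither part had room for $p_j^*$, then \eqref{eq:square} would fail, because $D_1D_2=D$. Every square-free $d$ of the given type has the same positive number of factorizations $d=mr$ with $m$ and $r$ of the two resulting types. Hence $\xi$ and $|\xi|$ are factorable.

\emph{The mean.} Compare $\lambda_E^\pm$ with the linear sieve of level $E$. Its support is smaller, and each $d=p_1\cdots p_r$ that is lost satisfies
\[
ED^{-(j+2)/B}<p_1\cdots p_{j-1}p_j^3<E
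\]
for some $j\le r\le1/\eta$. Summing over $p_j$ first, we see that these $d$ contribute $O_\eta(1/B)$ to $\sum1/d$.

Let $P=\prod_{R\le p<z}(1-1/p)\asymp\eta$. Lemma \ref{lem:beta} with $s=4$ gives
\[
\sum_d\frac{\lambda^-_D(d)}d\ge\frac{e^\gamma\log3}2P-O_\eta(1/B).
\]
Now let $p^*=D^t$ with $1/4\le t\le9/10$. The upper bound linear sieve of level $E=D^{1-t}$ involves only primes below $E^{1/3}$, and $R<E^{1/3}\le z$. So Lemma \ref{lem:beta} with $s=3$ and Mertens' theorem give
\[
\sum_d\frac{\lambda^+_{D/p^*}(d)}d\le\frac{e^\gamma P}{2(1-t)}+O_\eta(1/B).
\]
Summing over $p$, we obtain
\[
\fm\ge\frac{e^\gamma P}2\bigg(\log3-\frac{100}{97}\int_{1/4}^{9/10}\frac{1-10t/9}{t(1-t)}\,dt\bigg)-O_\eta(1/B).
\]
The integral equals $\log\frac{18}5-\frac19\log\frac{15}2<1.058$. Also $1.058/0.97<1.091$, while $\log3>1.098$. Taking $B$ large in terms of $\eta$ gives $\fm\gg\eta$.
\end{proof}

We turn to the Maynard--Tao weight. Let $\rho=\prod_{y<p<R}(1-1/p)$. For a divisor sum $\Lambda$ and $S\subseteq\cH$, let $\Lambda_S$ be obtained from $\Lambda$ by setting $X_{p,h}=0$ for all $p$ and all $h\in S$.

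\begin{prop}\label{prop:maynard}
Let $J$ be sufficiently large. There is a divisor sum $\Lambda$ of level $R$, involving only the $X_{p,h}$ with $h\in\cH$ and $p<R$, and there are numbers $Z\ge1$ and $\varpi\asymp J^{-1}\sqrt{\log J}$, such that
\begin{align*}
\rho^{\#S}\,\E\Lambda_S^2&\le\varpi^{\#S}Z&&\text{for all }S\subseteq\cH,\\
\rho^{\#S}\,\E\Lambda_S^2&=\big(1+O((\log J)^{-1/2})\big)\varpi^{\#S}Z&&\text{if }\#S\le1.
\end{align*}
\end{prop}

\begin{proof}
Let $\sigma=J^{-1}(\log J)^{-3/2}$, and let $\mathcal R$ be the set of square-free $y$-rough integers in $(R^\sigma,R^{1/2}]$. For $r\in\mathcal R$ and $h\in\cH$, put
\[
t(r)=\frac{\log r}{\log R},\qquad e_{r,h}=\prod_{p\mid r}\frac{1-pX_{p,h}}{p-1}.
\]
Then $\E(e_{r,h}e_{r',h})=1_{r=r'}/\varphi(r)$, and $e_{r,h}=1/\varphi(r)$ when all its variables vanish. Define
\[
\Lambda=\sum_{\substack{(r_h)\in\mathcal R^{\cH}\\ \prod_hr_h\le R}}\ \prod_{h\in\cH}\frac{e_{r_h,h}}{t(r_h)} .
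\]
The coefficient of $\mathbf d$ in $\Lambda$ is at most $\sigma^{-J}\prod_h\big(d_h\sum_{r\le R,\,d_h\mid r}1/\varphi(r)\big)\le(\log x)^{O(1)}$ in modulus. So $\Lambda$ is a divisor sum of level $R$.

Let $G_i=\sum_{r\in\mathcal R}t(r)^{-i}/\varphi(r)$ for $i=1,2$, and put $Z=G_2^J$ and $\varpi=\rho G_1^2/G_2$. By Lemma \ref{lem:FL}, the number of $y$-rough integers up to $u$ is $(1+o(1))Vu$ for $R^\sigma\le u\le R$. All but $O(u/y)$ of them are square-free, and all satisfy $\varphi(r)=(1+o(1))r$. Partial summation gives
\[
G_1\asymp V\log R\cdot\log(1/\sigma),\qquad G_2\asymp\sigma^{-1}V\log R .
\]
Also $V\log R\to\infty$ and $\rho\asymp1/(V\log R)$. Hence $Z\ge1$ and $\varpi\asymp\sigma\log^2(1/\sigma)\asymp J^{-1}\sqrt{\log J}$.

By independence and orthogonality,
\[
\E\Lambda_S^2=\sum_{(r_h)_{h\notin S}}\ \prod_{h\notin S}\frac1{t(r_h)^2\varphi(r_h)}\bigg(\sum_{\substack{(r_h)_{h\in S}\\ \prod_{h\in\cH}r_h\le R}}\ \prod_{h\in S}\frac1{t(r_h)\varphi(r_h)}\bigg)^2 .
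\]
Dropping the condition on the product gives the upper bound $G_2^{J-\#S}G_1^{2\#S}$, which is the first assertion.

Suppose that $\#S\le1$. The condition on the product is automatic when $\sum_{h\notin S}t(r_h)\le1/2$. Under the probability measure on $\mathcal R$ with masses $(G_2t(r)^2\varphi(r))^{-1}$, the mean of $t(r)$ is $G_1/G_2$. By Markov's inequality, the tuples with $\sum_{h\notin S}t(r_h)>1/2$ make up a proportion at most $2JG_1/G_2\ll(\log J)^{-1/2}$. This proves the second assertion.
\end{proof}

All the quantities in \eqref{eq:T} have now been defined, and we can bound the variance.

\begin{prop}\label{prop:var}
For $1\le i\le k$,
\[
\sum_{n\in\cN}\psi\Big(\frac nx\Big)\nu(n)\Lambda(n)^2\big(1-T_i(n)\big)^2\ll\bigg(\eta+\frac{k\,16^{1/\eta}}{\eta^2\sqrt{\log J}}\bigg)\fd x\cL^{-3/2}Z .
\]
\end{prop}

\begin{proof}
Write $\langle G\rangle=\sum_{n\in\cN}\psi(n/x)\nu(n)\Lambda(n)^2G(n)$ and $\mathcal M=\psi_0\fd xZ\,\E\nu$. By \eqref{eq:nu}, $\mathcal M\asymp\fd x\cL^{-3/2}Z$. In particular negligible terms are $o(\mathcal M)$, and we omit them. Propositions \ref{prop:dist}(ii) and \ref{prop:maynard} give
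\begin{equation}\label{eq:m0}
\langle1\rangle\le\mathcal M.
\end{equation}

Let $\theta_h^\pm$ be the sieves of Lemma \ref{lem:FL} of level $x^\delta$ for the primes in $(y,R)$, applied to $n+h$. Then
\[
\theta_h^-\le I_h\le\theta_h^+,\qquad\E\theta_h^\pm=\big(1+O(e^{-\delta/\eta})\big)\rho .
\]
Let $S\subseteq\cH$ have one or two elements, and consider $\langle\prod_{h\in S}I_h(n)\Xi(n+h)\rangle$. In every non-zero term we have $\Lambda(n)=\Lambda_S(n)$, and we make this substitution. We then replace each $I_h$ by $\theta_h^+$. To bound the resulting error, we use $\nu\Lambda_S^2\ge0$ together with
\[
0\le\prod_{h\in S}\theta_h^+-\prod_{h\in S}I_h\le\sum_{h\in S}(\theta_h^+-\theta_h^-)\prod_{h'\in S\setminus\{h\}}\theta_{h'}^+,
\qquad|\Xi(n+h)|\le\sum_{d\mid n+h}|\xi_d|.
\]
The new sum and the bound for the error are both evaluated by Proposition \ref{prop:dist}(ii). Indeed, $\nu\Lambda_S^2\prod_{h\in S}\theta_h^\pm$ has level $x^{4\delta+2\eta}\le x^{5\delta}$, and its factors involve disjoint sets of variables. The result is
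\[
\psi_0\fd x\,\E\nu\;\rho^{\#S}\,\E\Lambda_S^2\,\Big(\fm^{\#S}+O\big(e^{-\delta/\eta}\eta^{-\#S}\big)\Big).
\]
Since $\fm\gg\eta$ and $e^{-\delta/\eta}\ll\eta^5$, the last bracket is $(1+O(\eta))\fm^{\#S}$. By Proposition \ref{prop:maynard}, for $h\ne h'$ in $\cH$,
\begin{align}
\langle I_h(n)\Xi(n+h)\rangle&=\big(1+O(\eta+(\log J)^{-1/2})\big)\varpi\fm\mathcal M,\label{eq:m1}\\
\langle I_h(n)I_{h'}(n)\Xi(n+h)\Xi(n+h')\rangle&\le(1+O(\eta))\varpi^2\fm^2\mathcal M.\label{eq:m2}
\end{align}

It remains to treat the diagonal. By \eqref{eq:size}, $n+h$ has at most $2/\eta$ prime factors that are at least $R$, so $|\Xi(n+h)|\le2\cdot4^{1/\eta}$. Replacing $\Lambda$ by $\Lambda_{\{h\}}$ and then $I_h$ by $\theta_h^+$, we get
\begin{equation}\label{eq:diag}
\langle I_h(n)\Xi(n+h)^2\rangle\ll16^{1/\eta}\varpi\mathcal M.
\end{equation}

Insert \eqref{eq:m0}--\eqref{eq:diag} into $\langle1\rangle-2\langle T_i\rangle+\langle T_i^2\rangle$. The main terms $\mathcal M-2\mathcal M+\mathcal M$ cancel, and
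\[
\langle(1-T_i)^2\rangle\ll\Big(\eta+\frac1{\sqrt{\log J}}+\frac{16^{1/\eta}}{K\varpi\fm^2}\Big)\mathcal M .
\]
Since $K\varpi\asymp\sqrt{\log J}/k$ and $\fm\gg\eta$, the proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:twin}--\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\eta<\frac12\min(\delta,\varepsilon_0)$ small in terms of $k$, and then $K$ large in terms of $k$ and $\eta$. We can arrange that each of the $k$ sums in Proposition \ref{prop:var} is at most $\frac{c_0}{4k}\fd x\cL^{-3/2}Z$, and that $\E\Lambda^2\ge\frac34Z$. Proposition \ref{prop:lower} applies to $U=\Lambda^2$. So for large $x$, \eqref{eq:main} gives
\[
\sum_{\substack{n\in\cA\\T_1(n),\dots,T_k(n)>0}}\Lambda(n)^2\ge\frac{c_0}4\fd x\cL^{-3/2}Z\ge x(\log x)^{-O(1)} .
\]
The integers that are exceptional, in the sense of the proof of Proposition \ref{prop:dist}, contribute negligibly to the left side. By \eqref{eq:shiu} we have $\sum_{x<n\le2x}\Lambda(n)^4\le x(\log x)^{O(1)}$. The Cauchy--Schwarz inequality now shows that at least $x(\log x)^{-O(1)}$ non-exceptional $n\in\cA$ have every $T_i(n)>0$.

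For each such $n$ and each $i$, there is $h_i\in\cH_i$ with $I_{h_i}(n)=1$ and $\Xi(n+h_i)>0$. The number $|n+h_i|$ has no prime factor below $R$, because $n\in\cN$ and $I_{h_i}(n)=1$. It is square-free because $n$ is not exceptional, and it is at most $x^{1.001}$ by \eqref{eq:size}. Proposition \ref{prop:richert} gives $\Omega(|n+h_i|)\le2$. There are only $K^k$ choices of $(h_1,\dots,h_k)$, so one of them occurs at least $x(\log x)^{-C}$ times, for a suitable $C=C(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twin}]
Let $K$ be the constant of Theorem \ref{thm:main} for $k=1$, and let $Q=\prod_{p\le K+1}p$. Any $K$ non-zero even integers that are congruent modulo $Q$ form an admissible set together with $0$. Indeed, this set occupies one class modulo $2$, at most two classes modulo an odd prime $p\le K+1$, and at most $K+1$ classes modulo a larger prime.

Fixed integers satisfy \eqref{eq:range} for all large $x$. So by Theorem \ref{thm:main}, at least one of any $K$ such integers has the required property. Hence at most $(K-1)Q$ non-zero even integers fail to have it.
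\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gold}]
Let $K$ and $Q$ be as in the previous proof, and let $X\ge x_0$. If $4X<N\le X^{1+\delta}$, then $h=-N$ satisfies \eqref{eq:range} with $X$ in place of $x$. For $p\le2X$ we have $|p+h|=N-p\ge2$. By the same argument, at most $(K-1)Q$ even integers in $(4X,X^{1+\delta}]$ lack the required representation. Apart from a bounded initial segment, $[1,x]$ is covered by $O(\log\log x)$ intervals of this form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuple}]
Let $K=K(k)$ and $Q=\prod_{p\le kK+1}p$. Let $\mathcal E$ be the set of tuples under consideration that fail the conclusion and lie in a given class of $(\mathbb Z/Q\mathbb Z)^k$. Suppose that $\mathcal E$ contains a product $\cH_1\times\dots\times\cH_k$ with every $\#\cH_i=K$. The sets $\cH_i$ are disjoint, since each tuple has distinct entries. Modulo a prime $p\le kK+1$, the set $\{0\}\cup\bigcup_i\cH_i$ occupies the same classes as $\{0,h_1,\dots,h_k\}$ for any one tuple of $\mathcal E$. It has only $kK+1$ elements, so it is admissible. Theorem \ref{thm:main}, with $x\to\infty$, now contradicts the definition of $\mathcal E$.

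A theorem of Erd\H{o}s \cite{Erd} says that a subset of $\{1,\dots,H\}^k$ containing no such product has $O_{k,K}(H^{k-K^{1-k}})$ elements. Summing over the $Q^k$ classes proves the theorem with $c_k=K^{1-k}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM} W. D. Banks, T. Freiberg and J. Maynard, \emph{On limit points of the sequence of normalized prime gaps}, Proc. Lond. Math. Soc. 113 (2016).

\bibitem{Che} J.-R. Chen, \emph{On the representation of a larger even integer as the sum of a prime and the product of at most two primes}, Sci. Sinica 16 (1973).

\bibitem{Erd} P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. 2 (1964).

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., 2010.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{HBL} D. R. Heath-Brown and X. Li, \emph{Almost prime triples and Chen's theorem}, J. Number Theory 169 (2016).

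\bibitem{Hug} S. D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815.

\bibitem{Iwa72} H. Iwaniec, \emph{Primes of the type $\phi(x,y)+A$ where $\phi$ is a quadratic form}, Acta Arith. 21 (1972).

\bibitem{Iwa80} H. Iwaniec, \emph{A new form of the error term in the linear sieve}, Acta Arith. 37 (1980).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{JLL} Y. Jiang, Y.-K. Lau and G. L\"u, \emph{An asymptotic formula for primes of the form $u^2+v^2+1$}, arXiv:2611.12467.

\bibitem{Lin} Yu. V. Linnik, \emph{An asymptotic formula in an additive problem of Hardy and Littlewood}, Izv. Akad. Nauk SSSR Ser. Mat. 24 (1960).

\bibitem{Mat08} K. Matom\"aki, \emph{The binary Goldbach problem with one prime of the form $p=k^2+l^2+1$}, J. Number Theory 128 (2008).

\bibitem{Mat22} K. Matom\"aki, \emph{Almost primes in almost all very short intervals}, J. Lond. Math. Soc. 106 (2022).

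\bibitem{May} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. 181 (2015).

\bibitem{McG} O. McGrath, \emph{A variation of the prime $k$-tuples conjecture with applications to quantum limits}, Math. Ann. 384 (2022).

\bibitem{NX} K. Nath and L. Xie, \emph{Almost primes and primes that are sums of two squares plus 1}, arXiv:2501.16723.

\bibitem{Pan} C. D. Pan, \emph{A new mean value theorem and its applications}, in Recent Progress in Analytic Number Theory, Vol. 1, Academic Press, 1981.

\bibitem{Ric} H.-E. Richert, \emph{Selberg's sieve with weights}, Mathematika 16 (1969).

\bibitem{Shi} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. 313 (1980).

\bibitem{Ter} J. Ter\"av\"ainen, \emph{The Goldbach problem for primes that are sums of two squares plus one}, Mathematika 64 (2018).

\bibitem{Zha} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. 179 (2014).

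\end{thebibliography}

\end{document}
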